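\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=25mm]{geometry}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\C{\mathbb{C}} \def\Q{\mathbb{Q}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}} \def\cD{\mathcal{D}} \def\cK{\mathcal{K}}
\def\cM{\mathcal{M}} \def\cO{\mathcal{O}} \def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\def\vG{\varGamma} \def\rRe{\mathrm{Re}\,} \def\1{\mathbf{1}}
\def\pf{\noindent{\it Proof}. }
\def\qed{\hfill$\Box$\par\medskip}
\title{\bf Finiteness of Wilf--Zeilberger Seeds for \\
Hypergeometric Series with \\ Gamma Product Formula}
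\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A summation theorem in several variables yields infinitely many
Wilf--Zeilberger pairs by linear substitutions. We prove a converse.
All nondegenerate non-exact hypergeometric WZ pairs with a bounded number of
saddle points have their terms among the linear specializations of finitely
many seeds. No bound is assumed on the number of gamma factors or on their
coefficients. Consequently the gamma product formulas for non-resonant series
${}_pF_{p-1}$ inside the unit disk with a bounded number of distinct slopes
come from finitely many seeds, for all $p$ at once. The key is an inequality
between Landau's step function and the number of saddle points.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}

Taking up the work of Ebisu \cite{Ebisu}, Iwasaki \cite{Iw1,Iw2} showed that
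a Gauss series with one free parameter has a gamma product formula only under
severe arithmetic conditions. In certain real regions he proved rationality
and finiteness of the solutions with prescribed slopes, and at the end of
\cite{Iw2} he asked whether the primitive solutions are finite in number when
the slopes vary. He also raised the enumeration problem for generalized
hypergeometric series \cite[\S1 of the arXiv version]{Iw1}.
This article gives a finiteness theorem in which the slopes and the
number of parameters are both unbounded (Theorems \ref{thm:main} and
\ref{thm:series}).

For a polynomial $Q$ and a number $x$ with $0<|x|<1$, consider the series
\begin{equation} \label{eqn:f}
f(w):=\sum_{k=0}^{\infty}Q(w,k)\,u(w,k),\qquad
u(w,k):=\frac{(\alpha_1w+a_1)_k\cdots(\alpha_pw+a_p)_k}
{(\beta_1w+b_1)_k\cdots(\beta_pw+b_p)_k}\,x^k .
\end{equation}
Here $\beta_p=0$, $b_p=1$, and $b_j\notin\Z_{\le0}$ whenever $\beta_j=0$, so
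that $f$ is a ${}_pF_{p-1}$ when $Q=1$. The {\sl slopes} $\alpha_i$, $\beta_j$
are integers; rational slopes reduce to this case by rescaling $w$. The series
is called {\sl non-resonant} if $\alpha_i\ne\beta_j$ for all $i$ and $j$. For
$p=2$ this holds throughout the regions $\mathcal D$, $\mathcal E$,
$\mathcal F$ of \cite{Iw2}.

\begin{problem} \label{prob:cf}
Describe the series \eqref{eqn:f} that are {\sl of closed form}, meaning that
$f\not\equiv0$ and $f(w+1)/f(w)\in\C(w)$.
\end{problem}

Every gamma product formula is a solution. A finite list of solutions cannot
be expected, because an identity in several variables can be restricted to
infinitely many planes. What one can hope for is a finite list of such parent
identities. The language of Wilf and Zeilberger \cite{WZ,Zeilberger} allows us
to make this precise.

By a {\sl term} in $d$ variables $m\in\C^d$ we mean an expression
\begin{equation} \label{eqn:T}
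T(m)=z^m\prod_{i=1}^N\vG(\lambda_i(m)),\qquad
\lambda_i=\ell_i+a_i,\qquad \ell_1+\cdots+\ell_N=0,
\end{equation}
where $z\in(\C^\times)^d$, $a_i\in\C$, and the $\ell_i$ are nonzero linear
forms with integer coefficients that span the dual space. Two terms are
{\sl equivalent} if their quotient is a rational function times a
$\Z^d$-periodic function. By the reflection formula, gamma factors in a
denominator are covered up to equivalence. Let $\sigma_v$ be the shift
$m\mapsto m+v$, and put
\[
T_e:=z^m\prod_{i=1}^N\vG(\lambda_i+e_i)\quad(e\in\Z^N),\qquad
M=M(T):=\bigcup_{e}\C[m]\,T_e .
\]

\begin{definition} \label{def:wz}
A {\sl WZ form} on $T$ is a family $c_v\in M$ $(v\in\Z^d)$ with
$c_{u+v}=c_u+\sigma_uc_v$. It is {\sl exact} if $c_v=(\sigma_v-1)F$ for some
$F\in M$. We call $T$ a {\sl WZ term} if it carries a non-exact WZ form, that
is, if $H^1(\Z^d,M)\ne0$.
\end{definition}

For $d=2$ we write $m=(w,k)$, and a WZ form is just a {\sl WZ pair}
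\[
F(w+1,k)-F(w,k)=G(w,k+1)-G(w,k).
\]
Note that $M$ consists of those $F\in\C(m)T$ for which
$F\prod_i\sin\pi\lambda_i$ is entire. If $F\in\C(m)T$ and all
$(\sigma_v-1)F$ lie in $M$, then the polar set of this product is algebraic
and shift invariant, hence empty. So exactness may equally be tested in
$\C(m)T$.

\begin{definition} \label{def:seed}
A {\sl seed} is a family of WZ terms
$S(y)=\chi^y\prod_{i=1}^N\vG(L_i(y)+a_i)$, $y\in\C^d$, with fixed forms $L_i$,
in which $a$ runs over an affine subspace $\cA\subset\C^N$ defined over $\Q$
and $\chi$ over a locally closed subvariety $\cZ\subset(\C^\times)^d$. A
{\sl specialization} of the seed is a term $S(Jm)$, where $S$ is a member and
$J$ is an integer $d\times2$ matrix.
\end{definition}

For example, the binomial theorem and the Chu--Vandermonde identity give
\begin{equation} \label{eqn:ex}
\binom{y_1}{y_2}\rho^{y_2}(1-\rho)^{y_1-y_2},\qquad\qquad
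\binom{y_1}{y_2}\binom{y_3}{y_4}\Big/\binom{y_1+y_3}{y_2+y_4}.
\end{equation}

Now let $d=2$. The leading homogeneous part of $\sigma_vT/T$ is
\[
\psi_v:=z^v\prod_{i=1}^N\ell_i(m)^{\ell_i(v)},
\]
a rational function on the projective line $\bP^1$ of {\sl directions}. A
direction $P$ is {\sl singular} if some $\ell_i$ vanishes on it, and
{\sl critical} if $\psi_v(P)=1$ for all $v\in\Z^2$. By Stirling's formula the
critical directions are the saddle points at which $T$ neither grows nor
decays exponentially.

\begin{definition} \label{def:order}
A term in two variables is {\sl nondegenerate} if every singular direction
$P$, spanned by a primitive vector $v\in\Z^2$, satisfies at least one of the
following conditions:
\begin{enumerate}
\item[(a)] the forms $\ell_i$ vanishing on $P$ are positive multiples of one
another;
\item[(b)] $\psi_v(P)\ne1$.
\end{enumerate}
Then no singular direction is critical. The {\sl order} of the term is
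$r:=\sum_P\kappa(P)$, where $P$ runs over the critical directions and
$\kappa(P):=\min_v\mathrm{ord}_P(\psi_v-1)$.
\end{definition}

Nondegeneracy and order do not depend on the constants $a_i$. The order is the
degree of a greatest common divisor of two binary forms, so it is easy to
compute.

Gessel \cite{Gessel} specialized classical summation theorems systematically.
The word ``seed'' is due to Au \cite{Au}, who used such specializations to
prove conjectured series for $1/\pi^3$ and $1/\pi^4$; we have adapted his
definition. Further seeds were recently given by Hou and Mu \cite{HM}. In the
converse direction, Chen \cite{Chen} and Chen, Koutschan and Wang \cite{CKW}
described all {\sl rational} WZ pairs and forms, leaving the hypergeometric
case open. For ${}_2F_1$, necessary conditions were found in
\cite{Iw1,Iw2,IK} and by Beukers and Forsg\aa rd \cite{BF}. One of them says
that two saddle points must have the same critical value, and the notion of
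order generalizes it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results} \label{sec:results}

Our principal result is the following.

\begin{theorem} \label{thm:main}
For each $r$ there is a finite set of seeds such that every nondegenerate WZ
term of order at most $r$ is equivalent to a specialization of one of them.
Conversely, every nondegenerate specialization of a seed is a WZ term.
\end{theorem}

A priori the order does not limit the size of a term at all. The link is
provided by Landau's step function. Call $s\in\R^2$ {\sl generic} if no
$\rRe\lambda_i(s)$ is an integer, and put
\begin{equation} \label{eqn:H}
e_i(s):=-\lfloor\rRe\lambda_i(s)\rfloor,\qquad
H(s):=\sum_{i=1}^N\Big(\lambda_i(s)+e_i(s)-\frac12\Big)
=\sum_{i=1}^N\Big(a_i+e_i(s)-\frac12\Big).
\end{equation}
Thus $\rRe H(s)=\sum_iB(\rRe\lambda_i(s))$, where
$B(t):=t-\lfloor t\rfloor-\frac12$.

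\begin{theorem} \label{thm:landau}
Let $T$ be a nondegenerate WZ term of order $r$.
\begin{enumerate}
\item We have $r\ge1$. For every generic $s$ the number $H(s)$ is rational and
$|H(s)|<r$.
\item $T$ is equivalent to a term with at most $N(r)$ gamma factors, where
$N(r)$ is an effectively computable number depending only on $r$.
\end{enumerate}
\end{theorem}

The next theorem settles the case $r=1$. For $r\ge2$ it is the counterpart of
the rationality and finiteness theorem of \cite{Iw2}.

\begin{theorem} \label{thm:arith}
\begin{enumerate}
\item A nondegenerate WZ term of order $1$ is equivalent to a specialization
of the binomial term in \eqref{eqn:ex}.
\item Given $\ell_1,\dots,\ell_N$, only finitely many $z$ occur in
nondegenerate WZ terms of order $r\ge2$, and they are algebraic. For each of
them the possible constants $a$ form, modulo $\Z^N$, a finite union of affine
subspaces defined over $\Q$.
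\end{enumerate}
\end{theorem}

Finally we return to Problem \ref{prob:cf}. We do not assume that the closed
form comes from contiguous relations or has a WZ certificate.

\begin{theorem} \label{thm:series}
Let \eqref{eqn:f} be a non-resonant series of closed form with exactly $D$
distinct slopes. Then $u(w,k)/f(w)$ is equivalent to a nondegenerate WZ term,
whose order satisfies
\[
\sqrt{D/12}<r\le\min\{p,\,r(D)\},
\]
where $r(D)$ depends only on $D$. Hence for each $D$ there is one finite set
of seeds whose specializations contain $u/f$, up to equivalence, for all such
series, whatever $p$, $Q$, $x$, the slopes and the constants may be.
\end{theorem}

\begin{remark} \label{rem:main}
\begin{enumerate}
\item Bounding $D$ does not bound $p$. The series
$\sum_k\binom{pk+w}{k}y^k$, which is of closed form for small $y$ by Lagrange
inversion, is a ${}_pF_{p-1}$ with only three (rational) slopes.
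\item The critical directions $t=k/w$ are among the $p$ saddle points
$x\prod_i(t+\alpha_i)=\prod_j(t+\beta_j)$. So a closed form forces more than
$\sqrt{D/12}$ of these to share a critical value. If $x$ is transcendental,
Theorem \ref{thm:arith} leaves only the binomial theorem.
\item Degenerate terms, which typically arise at $x=1$ or from resonant slopes,
are not covered. The finite set in Theorem \ref{thm:main} is not made
explicit, and we have not removed its dependence on $r$; see Problem
\ref{prob:order}.
\end{enumerate}
\end{remark}

Assertion (1) of Theorem \ref{thm:landau} is proved in
\S\S\ref{sec:formal}--\ref{sec:conj}, and assertion (2) in \S\ref{sec:step}
together with Theorem \ref{thm:arith}. Theorem \ref{thm:main} is established
in \S\ref{sec:ext} and Theorem \ref{thm:series} in \S\ref{sec:series}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
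\section{Formal Potentials} \label{sec:formal}

In this section $T$ is a nondegenerate term of order $r$ with a non-exact WZ
form $c$. The form becomes exact after expansion at infinity, and we study the
resulting potential.

Let $\cK$ be the field of formal sums $A=\sum_{j\le j_0}A_j$, where $A_j$ is a
homogeneous rational function of $m$ of degree $j$. If $A_{j_0}\ne0$, we call
it the {\sl leading term} and call $j_0$ the {\sl degree}. The field $\cK$
contains $\C(m)$, and shifts act on it by Taylor expansion. For $P\in\bP^1$
let $\cO_P\subset\cK$ be the ring of those $A$ for which no $A_j$ has a pole
at $P$. Put
\[
\cR:=\bigcap_{P\ \text{not critical}}\cO_P,\qquad\text{and note that}\qquad
\bigcap_{P\in\bP^1}\cO_P=\C[m].
\]
If $P$ is not singular, each $T_e/T$ is a unit of $\cO_P$, so that
$M\subset\cO_PT$. The operator $\sigma_v-1$ multiplies leading terms by
$\psi_v-1$. Solving degree by degree, we see that
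\begin{equation} \label{eqn:inv}
\sigma_vT_e/T_e\in\cO_P,\quad\psi_v(P)\ne1\quad\Longrightarrow\quad
\sigma_v-1\ \text{is bijective on}\ \cK T\ \text{and on}\ \cO_PT_e .
\end{equation}

\begin{lemma} \label{lem:pot}
There exist $e\in\Z^N$ and $\varPhi\in\cR T_e$ with
$c_v=(\sigma_v-1)\varPhi$ for all $v$.
\end{lemma}
\pf Take $u$ with $\psi_u\not\equiv1$ and put
$\varPhi:=(\sigma_u-1)^{-1}c_u\in\cK T$. The relation
$(\sigma_u-1)c_v=(\sigma_v-1)c_u$ gives $c_v=(\sigma_v-1)\varPhi$ for all $v$.
If $P$ is neither singular nor critical, \eqref{eqn:inv} gives
$\varPhi\in\cO_PT$.

Let $P$ be singular. In case (b) of Definition \ref{def:order} let $v$ be the
vector given there. In case (a) choose $v$ such that $\ell_i(v)>0$ for the
forms vanishing on $P$; then $\psi_v(P)=0$. In both cases the hypothesis of
\eqref{eqn:inv} holds for every $e$. Now take $e$ so negative that
$c_v\in\C[m]T_e$ for these finitely many vectors $v$. \qed

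For generic $s$ we write $T_s:=T_{e(s)}$. The next lemma is the central point.
It shows that the potential can be made divisible by any one of the $T_s$.

\begin{lemma} \label{lem:cell}
For each generic $s$ there is $\varPhi_s=A\,T_s$ with $A\in\cR$ and
$\varPhi_s-\varPhi\in M$, such that the leading term of $A$ has a pole at a
critical direction.
\end{lemma}
\pf Consider the ideal $I:=\{g\in\C[m]:g\varPhi\in\cR T_s+M\}$. For
$v\in\Z^2$ we have
$\varPhi=\sigma_v\varPhi-c_v\in\cR T_{e+\ell(v)}+M$, where
$\ell(v):=(\ell_i(v))_i$. Hence $I$ contains
\[
g_v:=\prod_{i=1}^N\ \prod_{e_i+\ell_i(v)\le j<e_i(s)}(\lambda_i+j).
\]
Let $\xi\in\C^2$. The $i$-th inner product can vanish at $\xi$ only if
$\lambda_i(\xi)+e_i(s)$ is a positive integer. Since
$\rRe\lambda_i(s)+e_i(s)<1$, every such index satisfies
$\ell_i(\rRe\xi-s)>0$. So some $v\in\Z^2$ makes $\ell_i(v)$ arbitrarily large
for all these indices at once. Their inner products are then empty, and
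$g_v(\xi)\ne0$. By the Nullstellensatz $1\in I$, which gives $\varPhi_s$.

If the leading term of $A$ has no pole, it is a polynomial and may be
subtracted. This can happen only finitely often. We never reach $A=0$, because
$c$ is not exact. \qed

\begin{lemma} \label{lem:exp}
In Lemma $\ref{lem:cell}$ let $j_0$ be the degree of $A$.
\begin{enumerate}
\item If $A_{j_0}$ has a pole of order $\mu\ge1$ at $P$, then
$\mu\le\kappa(P)$ and $H(s)+j_0=-\mu/(\kappa(P)+1)$.
\item The poles of $A_{j_0-i}$ have order at most $(i+1)(r+1)$.
\end{enumerate}
\end{lemma}
\pf Let $P$ be critical and $\kappa=\kappa(P)$. We use the fact that
$(\sigma_v-1)\varPhi_s\in M\subset\cO_PT_s$.

Assertion (1). Exchanging $w$ and $k$ if necessary, let $P$ be $k/w=t_0$ and
put $t:=k/w-t_0$. The Stirling series of $T_s$ has the same shift quotients as
$T_s$, and we use it in place of $T_s$. Since $\sum\ell_i=0$, it has the form
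\[
w^{H(s)}e^{w\phi(t)}\,U,\qquad U\in\C[[t,w^{-1}]]^\times,\qquad
w\phi(t)=m\cdot\log z+\sum_i\ell_i\log(\ell_i/w).
\]
The gradient of $w\phi$ with respect to $(w,k)$ is
\[
(\phi-(t+t_0)\phi',\ \phi')=(\log\psi_{(1,0)},\ \log\psi_{(0,1)}).
\]
We choose the branch of $\log z$ so that it vanishes at $t=0$. Then $\phi$ has
a zero of order exactly $\kappa+1$.

Consider the module $\C((t))((w^{-1}))\,w^{H(s)}e^{w\phi}$, and call an
element {\sl regular} if it has no negative powers of $t$. Let $\nabla$ be the
partial derivative in $w$ or in $k$, and $\sigma$ the corresponding unit
shift. On a monomial $t^iw^j$, the operator $\nabla$ either raises $i$ keeping
$j$, or lowers $j$ by one while lowering $i$ by at most one. Hence every power
series in $\nabla$ converges and preserves regularity. Taylor's formula gives
$\sigma=e^\nabla$, so that
\[
\nabla\varPhi_s=\frac{\nabla}{e^\nabla-1}\,(\sigma-1)\varPhi_s
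\]
is regular. In the coordinates $(w,t)$, therefore, $\partial_t\varPhi_s$ and
$w\partial_w\varPhi_s$ are regular. Write
\[
\varPhi_s=w^\tau e^{w\phi}\,(C_0(t)+C_1(t)w^{-1}+\cdots),\qquad
\tau:=H(s)+j_0,
\]
where $C_0$ has a pole of order $\mu$. Comparing coefficients, we find that
\[
\phi'C_0,\qquad\phi'C_1+C_0',\qquad\phi\,C_1+\tau C_0
\]
have no pole at $t=0$. The first gives $\mu\le\kappa$. The other two show that
$\tau C_0-(\phi/\phi')C_0'$ has no pole. As
$\phi/\phi'=t/(\kappa+1)+\cdots$, the coefficient of $t^{-\mu}$ gives
$\tau=-\mu/(\kappa+1)$.

Assertion (2). Take $v$ with $\mathrm{ord}_P(\psi_v-1)=\kappa\le r$. Up to a
function without pole at $P$, the product $(\psi_v-1)A_{j_0-i}$ is a
combination of derivatives of order at most $i-i'$ of the $A_{j_0-i'}$ with
$i'<i$, and the coefficients have no pole at $P$. The bound follows by
induction on $i$. \qed

The leading term $A_{j_0}$ has at least one and at most $r$ poles, counted
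with multiplicity. So $r\ge1$, and Lemma \ref{lem:exp} yields
\begin{equation} \label{eqn:upper}
j_0\ge-r,\qquad H(s)\in\Q,\qquad -1<H(s)+j_0<0,\qquad H(s)<r .
\end{equation}
Since some directions are critical and others are not, some $\psi_v$ is
nonconstant.

\begin{remark} \label{rem:ops}
We shall rewrite terms by three operations: changing an $a_i$ by an integer,
applying Gauss's multiplication formula, and inserting or deleting a pair
$\vG(\lambda)\vG(1-\lambda)$. Exponential factors are absorbed in $z$. These
operations identify the modules $\C(m)T$ and preserve $\psi_v$. For $s$
generic for both expressions, they preserve $H(s)$, and they preserve $T_s$ up
to a constant factor. Indeed, the arguments of the gamma factors in $T_s$ are
normalized to have real part in $(0,1)$ at $s$. If $\lambda$ is so normalized,
then so are $1-\lambda$ and the $(\lambda+j)/n$ with $0\le j<n$.
\end{remark}

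%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conjugation of the Constants} \label{sec:conj}

Inequality \eqref{eqn:upper} gains much of its strength from a symmetry of WZ
terms that is invisible in the WZ equation. To see it we pass to topology by
the algebraic Mellin transform of Loeser and Sabbah \cite{LS}. Here $T$ is a
term \eqref{eqn:T} in any number $d$ of variables. Put
\[
h:=1+X_1+\cdots+X_N,\qquad
U_z:=\{X\in(\C^\times)^N:\ h\ne0,\ \ z^vX^{\ell(v)}=1\ \ (v\in\Z^d)\}.
\]
This is a smooth affine variety of dimension $N-d$.

\begin{lemma} \label{lem:top}
Let $\gamma\notin\Z$ and $\gamma-\sum a_i\notin\Z$. Then
$H^1(\Z^d,M)\cong H^{N-2d+1}(U_z,\mathcal L)$, where $\mathcal L$ is the rank
one local system of the branches of $X^{-a}h^{\gamma}$.
\end{lemma}
\pf Let $E:=\C[X^{\pm1},h^{-1}]\,X^ah^{-\gamma}$. It is a simple
$\cD$-module on $(\C^\times)^N$, because $h=0$ is smooth and $\gamma\notin\Z$.
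Following Dirichlet's integral, map
\[
X^{a+e}h^{-\gamma-j}\ \longmapsto\
\frac{\vG\big(\gamma+j-\sum_i(y_i+a_i+e_i)\big)}{\vG(\gamma+j)}
\prod_{i=1}^N\vG(y_i+a_i+e_i).
\]
By the recursion for $\vG$ this respects the relation
$h\cdot h^{-\gamma-j-1}=h^{-\gamma-j}$, so it is well defined on $E$. It turns
$X_i\partial_i$ into $-y_i$ and $X_i$ into the unit shift of $y_i$. Since $E$
is simple, we get an isomorphism onto the increasing union of the free
$\C[y]$-modules generated by these gamma products.

Consider two families of operators on $E$. The first consists of the
$z^vX^{\ell(v)}-1$ for $v$ in a basis of $\Z^d$. The second is a basis of the
linear forms in $y$ vanishing on $\ell(\C^d)$; these are $N-d$ vector fields
that trivialize the tangent bundle of $U_z$. All these operators commute, and
each family is a regular sequence on $E$.

Dividing by the first family, we see that the total Koszul cohomology in
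degree $i$ is the twisted de Rham cohomology of $U_z$ in degree $i-d$. This is
$H^{i-d}(U_z,\mathcal L)$ by Deligne's comparison theorem \cite{Deligne}.
Dividing by the second family sets $y=\ell(m)$ and yields $M$, since the extra
gamma factor becomes a nonzero constant. So the same cohomology is
$H^{i-(N-d)}(\Z^d,M)$. Take $i=N-d+1$. \qed

Fix the forms $\ell_i$, and let $\Sigma_z\subset(\C/\Z)^N$ be the set of $a$
for which \eqref{eqn:T} is a WZ term. By a {\sl torsion coset} in $(\C/\Z)^N$
we mean the image of an affine subspace defined over $\Q$.

\begin{proposition} \label{prop:sigma}
\begin{enumerate}
\item $\Sigma_z$ is a finite union of torsion cosets.
\item If $a\in\Sigma_z$ is rational and $n$ is prime to its denominators, then
$na\in\Sigma_z$. Moreover $-\Sigma_z=\Sigma_z$.
\item $(\C^\times)^d$ is a finite union of locally closed subvarieties on each
of which $\Sigma_z$ is constant.
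\end{enumerate}
\end{proposition}
\pf Let $\Sigma_z'\subset(\C/\Z)^{N+1}$ be the set of $(a,\gamma)$ with
$H^{N-2d+1}(U_z,\mathcal L)\ne0$. Budur and Wang \cite[Theorem 1.1]{BW} proved
that the cohomology jump loci of rank one local systems on a smooth
quasi-projective variety are finite unions of torsion translates of subtori.
Applied to the components of $U_z$, this shows that $\Sigma_z'$ is a finite
union of torsion cosets. By Lemma \ref{lem:top}, $a\in\Sigma_z$ if and only if
$\{a\}\times\C/\Z\subset\Sigma_z'$. So $\Sigma_z$ is the projection of those
cosets that are invariant under the last factor, which gives (1).

Applying a field automorphism of $\C$ to the monodromy does not change the
dimension of the cohomology. This gives the first part of (2). The second part
follows by taking $n=-1$, since rational points are Zariski dense in each
torsion coset.

The $U_z$ are the fibres of a morphism of varieties, and $\mathcal L$ is
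defined on its total space. Over the strata of a suitable finite algebraic
stratification of the base, a morphism is a topological fibre bundle
\cite[Corollaire 5.1]{Verdier}. This gives (3). \qed

Let $T$ be a nondegenerate WZ term of order $r$. Replacing $a$ by $-a$ gives
another one, with step function $-H(-s)$. Hence \eqref{eqn:upper} improves to
\begin{equation} \label{eqn:two}
|H(s)|<r,\qquad|j_0|\le r,
\end{equation}
and assertion (1) of Theorem \ref{thm:landau} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded Step Functions} \label{sec:step}

For ratios of factorials, a bounded step function has boundedly many terms.
This is a theorem of Bell and Bober \cite{BB}, found also by Bombieri and
Bourgain; see Soundararajan \cite{Sound}. We need a version with arbitrary
constants. Its proof removes one prime at a time, as in the work of Cassels
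and Loxton \cite{Loxton} on cyclotomic integers.

For a finitely supported function $\nu=\sum_b\nu(b)[b]$ from $\Q/\Z$ to $\R$,
put $\hat\nu(j):=\sum_b\nu(b)e^{2\pi ijb}$ and define a Euclidean norm by
\begin{equation} \label{eqn:norm}
\|\nu\|^2:=12\,\mathop{\mathrm{Av}}_n\int_0^1\Big(\sum_b\nu(b)B(t+nb)\Big)^2dt
=\frac6{\pi^2}\sum_{j=1}^\infty\frac{\mathop{\mathrm{Av}}_n|\hat\nu(nj)|^2}{j^2}.
\end{equation}
The average is over the units $n$ modulo a common denominator of the support.
In this section a {\sl coset} is a coset $K$ of a finite subgroup. Its
indicator $1_K$ has norm one, since
$\sum_{0\le j<q}B(t+j/q)=B(qt)$.

If $\nu\ne0$ is integer valued, then
\begin{equation} \label{eqn:min}
\|\nu\|^2\ge6/\pi^2>1/2 .
\end{equation}
Indeed, let $j\ge1$ be minimal with $\hat\nu(j)\ne0$. Then $\hat\nu(j)/j$ is
the coefficient of $t^j$ in $\prod_b(1-e^{2\pi ib}t)^{-\nu(b)}$. So it is a
nonzero algebraic integer, and the mean square of its conjugates is at least
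one.

\begin{proposition} \label{prop:cosets}
An integer valued $\nu$ with $\|\nu\|^2\le C$ is a sum of at most $N_0(C)$
functions $\pm1_K$, where $N_0(C)$ is effectively computable.
\end{proposition}
\pf In this proof $p$ denotes a prime. The average of $e^{2\pi inb}$ is
$\mu(q)/\varphi(q)$, where $q$ is the order of $b$ and $\mu$, $\varphi$ are
the functions of M\"obius and Euler. Expanding \eqref{eqn:norm} as an Euler
product, we obtain
\begin{equation} \label{eqn:gram}
\langle[b],[b']\rangle=\prod_{p^j\parallel q,\ j\ge1}(-p^{1-2j}),\qquad
q:=\text{order of }b-b'.
\end{equation}
Thus the norm is the tensor product of the norms on the primary parts.

Fix $p$ and regard $\nu$ as a function on $\Z[1/p]/\Z$ with values in the
Euclidean lattice $\Lambda_0$ of integer functions on $\frac1q\Z/\Z$, for a
suitable $q$ prime to $p$. For a coset $K\subset\Z[1/p]/\Z$ let $\bar\nu(K)$ be
the mean of $\nu$ on $K$, and let $K^+\supset K$ be the coset of size $p|K|$.
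With $\delta(K):=\|\bar\nu(K)-\bar\nu(K^+)\|$ we have
\begin{equation} \label{eqn:energy}
\|\nu\|^2=(1+1/p)\sum_K\delta(K)^2 .
\end{equation}
To check this, pair $[b]$ and $[b']$ with $b-b'$ of order $p^j$. The cosets of
size $p^i$ contribute to the sum $p^{-2i}(1-1/p)$ if $i\ge j$, contribute
$-p^{-2i-1}$ if $i=j-1$, and contribute nothing otherwise. The total agrees
with \eqref{eqn:gram}.

Let $\eta(K)\in\Lambda_0$ be a point nearest to $\bar\nu(K)$, at distance
$\varepsilon(K)$. Then $\eta(K)=0$ for all but finitely many $K$. The function
$\varepsilon$ is square summable and vanishes on singletons. Taking $\ell^2$
norms in $\varepsilon(K^+)\le\varepsilon(K)+\delta(K)$ gives
$(\sqrt p-1)\|\varepsilon\|_2\le\|\delta\|_2\le\|\nu\|$. Put
$\nu_K:=\eta(K)-\eta(K^+)$. Telescoping and the triangle inequality give
\begin{equation} \label{eqn:split}
\nu=\sum_K\nu_K\otimes1_K,\qquad
S:=\sum_K\|\nu_K\|^2\le\Big(1+\frac{\sqrt p+1}{\sqrt p-1}\Big)^2\|\nu\|^2
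\le49\|\nu\|^2 .
\end{equation}
By \eqref{eqn:min} at most $2S\le98C$ of the $\nu_K$ are nonzero.

Let $K\ni b$ and $K'\ni b'$ be distinct cosets of sizes $p^i\le p^j$. Then
\eqref{eqn:norm} gives
$\langle1_K,1_{K'}\rangle=p^{i-j}\langle[p^jb],[p^jb']\rangle$, which has
absolute value at most $1/p$. Hence $\|\nu\|^2\ge S-2S^2/p$. For
$p>p_0:=8(49C)^2$ it follows that $S\le\|\nu\|^2+\frac14$. For such $p$,
either exactly one $\nu_K$ is nonzero and it has the same norm as $\nu$, or by
\eqref{eqn:min} every $\nu_K$ satisfies $\|\nu_K\|^2\le\|\nu\|^2-\frac14$.

Now remove the primes $p>p_0$ from the denominators one after another. The
second alternative occurs at most $4C$ times along any branch. So we end with
at most $(98C)^{4C}$ pieces, each of squared norm at most $C$. Applying
\eqref{eqn:split} for the remaining primes breaks each piece into integers
whose squares sum to at most $49^{p_0}C$. A tensor product of indicators of
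cosets for distinct primes is again the indicator of a coset, and the
proposition follows. \qed

\noindent{\it Proof of Theorem $\ref{thm:landau}$, assertion $(2)$}.
By the multiplication formula we may assume that all $\ell_i$ are primitive;
this changes neither $M$ nor nondegeneracy. For each singular direction choose
a primitive form $\ell$ vanishing on it, and put
\[
\nu_\ell:=\sum_{\ell_i=\ell}[a_i]-\sum_{\ell_i=-\ell}[-a_i]\ \in\ \Z[\C/\Z].
\]
Suppose first that $a$ is rational. Then
$H(s)=\sum_\ell\sum_b\nu_\ell(b)B(\ell(s)+b)$, and different $\ell$ contribute
orthogonal functions on $\R^2/\Z^2$. By Proposition \ref{prop:sigma}, estimate
\eqref{eqn:two} applies to every conjugate $na$. Hence
$\sum_\ell\|\nu_\ell\|^2\le12r^2$.

In general, write the subgroup of $\C/\Z$ generated by $\Q/\Z$ and the $a_i$
as $\Q/\Z\oplus G$ with $G$ free. Accordingly write
$\nu_\ell=\sum_{g\in G}\nu_{\ell,g}\otimes[g]$. Choose a homomorphism
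$\theta:G\to\Z$ that separates the finitely many $g$ that occur. For a large
prime $q$ apply the homomorphism $(b,g)\mapsto b+\theta(g)/q$ to $a$. It
preserves every integral linear relation with rational right-hand side, so the
image is a rational point of $\Sigma_z$. We apply the rational case to this
point and let $q\to\infty$. By \eqref{eqn:gram} we obtain
\begin{equation} \label{eqn:total}
\sum_{\ell,g}\|\nu_{\ell,g}\|^2\le12r^2 .
\end{equation}
By \eqref{eqn:min} and Proposition \ref{prop:cosets}, all the $\nu_\ell$
together are sums of at most $N(r):=24r^2N_0(12r^2)$ signed cosets. A coset
$b+\frac1q\Z/\Z$ in $\nu_\ell$ corresponds to the single factor
$\vG(q\ell+qb)$ or $\vG(1-q\ell-qb)$, according to its sign. \qed

We call the resulting expression a {\sl short form} of $T$. It is obtained by
the operations of Remark \ref{rem:ops} and has no new singular directions.
\par\medskip

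\noindent{\it Proof of Theorem $\ref{thm:arith}$}.
Assertion (1). If $r=1$, then Lemma \ref{lem:exp} and \eqref{eqn:two} give
$H=\pm\frac12$ for every $a\in\Sigma_z$. So the sum in \eqref{eqn:total}
equals $3$. Since some $\psi_v$ is nonconstant and $\sum\ell_i=0$, at least
three of the $\nu_\ell$ have nonzero total mass. Hence so do at least three of
the $\nu_{\ell,g}$.

If $\nu$ has total mass $\mu\ne0$, then $\sum_b\nu(b)B(t+b)$ is congruent to
$\mu t+\text{const}$ modulo $1$. Its mean square is therefore at least
$\frac1{12}$, with equality only if it is $B(\mu t+\text{const})$. So
$\|\nu\|\ge1$, with equality only for a signed coset. It follows that $T$ has
a short form with three factors. In it $a_1+a_2+a_3\in\Z$, because
$H=\pm\frac12$. If $\xi$ spans the critical direction, then
$z^v=\prod_i\ell_i(\xi)^{-\ell_i(v)}$ and $\sum_i\ell_i(\xi)=0$. Reflecting
the second and third factors gives the binomial term with
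$\rho=-\ell_2(\xi)/\ell_1(\xi)$.

Assertion (2). Consider the nonconstant map
$(\psi_{(1,0)}/z_1,\ \psi_{(0,1)}/z_2)$ on $\bP^1$. It is defined over $\Q$
and is independent of $z$. We have
$w\,d\log\psi_{(1,0)}+k\,d\log\psi_{(0,1)}=\sum_id\ell_i=0$. So the tangent of
the image curve determines the direction, and the map is birational onto its
image, as Kapranov observed \cite{Kapranov}. The order $r$ is the length of
the fibre over $z^{-1}$. Thus $r\ge2$ makes $z^{-1}$ one of the finitely many
singular points of the curve. The assertion on $a$ is Proposition
\ref{prop:sigma}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension to More Variables} \label{sec:ext}

The number of gamma factors is now bounded, but their coefficients are not. We
show that a WZ pair with large coefficients forces the existence of a WZ form
in more variables. Passing to a limit of subtori is a familiar device
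\cite{Lawrence}; the work lies in extending the form.

A function on a lattice of rank at most $N$ is an {\sl exponential polynomial}
if it is a finite sum of characters times polynomials. We say that it is of
{\sl bounded complexity} when the number of characters and the degrees are
bounded. The span of its translates then has bounded dimension.

\begin{proposition} \label{prop:ext}
Let $T^{(1)},T^{(2)},\dots$ be short forms, all with $N$ factors, of
nondegenerate WZ terms of order at most $r$. Let $W\subset\R^N$ be a rational
subspace containing all the planes $\Pi_n:=\ell^{(n)}(\R^2)$, such that no
smaller rational subspace contains infinitely many of them. Put
$\Lambda:=W\cap\Z^N$. Then for every large $n$ there is a character $\chi$ of
$\Lambda$ such that
\[
S(y)=\chi^y\prod_{i=1}^N\vG(y_i+a_i^{(n)}),\qquad y\in W\otimes\C,
\]
is a WZ term for the lattice $\Lambda$ and specializes to $T^{(n)}$.
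\end{proposition}
\pf The minimality of $W$ gives $\sum y_i=0$ on $W$. Fix a basis of $\Lambda$.
Let $b\ge1$ be an integer bounding the absolute values of the coordinates of
its vectors, and put $K:=r+2Nb$ and $\1:=(1,\dots,1)$. Below, ``bounded''
means bounded independently of $n$, and we omit the superscript $(n)$.

{\bf Step 1: shifted potentials.} Each inequality
$\mathrm{dist}(\rRe\lambda_i(s),\Z)<1/(4N)$ holds on a subset of $\R^2/\Z^2$
of measure $1/(2N)$. So there is a generic $s$ satisfying none of them. Put
$e:=e(s)$. By Remark \ref{rem:ops} the results of \S\ref{sec:formal} may be
read in the short form. Write $\varPhi_s=AT_e$, where $A$ has degree $j_0$
with $|j_0|\le r$.

Choose linear coordinates $m=\omega\cdot(1,t)$ such that $t=\infty$ is neither
singular nor critical. For $F=\sum_j\omega^jF_j(t)\in\cK$ let $[F]$ be
obtained by dropping the terms with $j<-K$, and replacing each remaining $F_j$
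by the sum of its principal parts at the critical directions.

If $F\in\cR$, then $[F]\in\cR$. Indeed, only $t=\infty$ is in question, where
the $j$-th term must be $O(t^j)$. This is automatic for $j\ge0$, while for
$j<0$ the function $F_j$ equals the sum of its principal parts.

For $v\in\Lambda$ the quotient $T_e/T_{e+v}$ has degree zero. We put
\[
A^v:=[\,A\,T_e/T_{e+v}\,].
\]
The component of degree $-j$ of
$T_e/T_{e+v}=\prod_i(\lambda_i+e_i)_{v_i}^{-1}$ is $\prod_i\ell_i^{-v_i}$
times a polynomial in the $1/\ell_i$ and in $v$, of degree at most $2j$ in
$v$. By Lemma \ref{lem:exp}\,(2), only boundedly many Taylor coefficients of
boundedly many components enter $A^v$. Therefore $v\mapsto A^v$ is an
exponential polynomial of bounded complexity. Its characters are
\begin{equation} \label{eqn:chi}
\chi_P^v:=\prod_i\ell_i(P)^{-v_i}\qquad(P\ \text{critical}),
\qquad\text{and they satisfy}\quad\chi_P^{\ell(u)}=z^u\quad(u\in\Z^2).
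\end{equation}

{\bf Step 2: for large $n$ we have $A^v\in\cR$ for all $v\in\Lambda$.} Let
$V_\varepsilon$ be the set of $v\in\Lambda$ at distance less than
$\varepsilon$ from $\Pi_n$ in the maximum norm. If $v\in V_{1/(4N)}$, the
choice of $s$ shows that $e+v=e(s')$ for some generic $s'$. Then
$\varPhi_{s'}=A'T_{e+v}$ with $A'\in\cR$, and $\varPhi_{s'}-\varPhi_s$ has no
pole at the critical directions. So $A^v=[A']\in\cR$.

Each nontrivial character of $W/\Lambda$ is nontrivial on $\Pi_n$ for all
large $n$. By Weyl's criterion $\Pi_n+\Lambda$ is $(\varepsilon/3)$-dense in
$W$ for large $n$. Approximating closely spaced points on the segment from $0$
to any $v\in\Lambda$, we see that $V_\varepsilon$ then generates $\Lambda$.

Let $g(v)$ be the value on $A^v$ of a linear functional that kills $\cR$. The
translates of $g$ span a space of dimension less than some bounded number $C$.
Take $\varepsilon:=1/(4NC)$. In the dual of this space consider the span of
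the evaluations at the sums of $j$ elements of $V_\varepsilon$. These spans
increase with $j$, so two consecutive ones agree for some $j<C$. That span is
stable under translation by $V_\varepsilon=-V_\varepsilon$, hence under
$\Lambda$, and so it contains all evaluations. It kills $g$, because $g$
vanishes on $V_{1/(4N)}$. Thus $g=0$, as required.

{\bf Step 3: construction of WZ forms.} Put $\varPsi_v:=A^vT_{e+v}$. We write
$\equiv$ for equality up to $T_e$ times a series of degree less than $-K$. By
construction, the components of $(\varPsi_v-\varPhi_s)/T_e$ of degree at least
$-K$ have no pole at the critical directions. For a basis vector $u$, the
quotient
\[
(\varPsi_{v+u}-\varPsi_v)/T_{e+v-b\1}
\]
is a combination of $A^{v+u}$ and $A^v$ whose coefficients are polynomials in
$(m,v)$ of degree $Nb$. It lies in $\cR$ by Step 2. Its components of degree
at least $Nb-K$ have no poles at all. Those of negative degree among them
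therefore vanish, and the others add up to a polynomial $Q_{u,v}(m)$. Thus
\[
\varPsi_{v+u}-\varPsi_v\equiv c_u(v):=Q_{u,v}\,T_{e+v-b\1},
\]
and $Q_{u,v}$ is an exponential polynomial in $v$ with characters
\eqref{eqn:chi}. For two basis vectors $u$ and $u'$, the expression
\[
c_u(v+u')-c_u(v)-c_{u'}(v+u)+c_{u'}(v)
\]
is $\equiv0$. It is also a polynomial times $T_{e+v-2b\1}$. Since $K\ge2Nb$,
it vanishes.

Now put $y:=v+\ell(m)$ and expand in distinct characters and in monomials:
\[
Q_{u,v}(m)=\sum_{\chi,\alpha}\chi^v\,m^\alpha\,Q_{u,\chi,\alpha}(y).
\]
The identity just proved holds separately for each $\chi$, as a polynomial
identity in $(m,y)$, and hence separately for each $\alpha$. It says that the
elements
\begin{equation} \label{eqn:forms}
Q_{u,\chi,\alpha}(y)\,\chi^y\prod_i\vG(y_i+a_i+e_i-b),
\end{equation}
with $u$ running over the basis, define a WZ form on $S$. By \eqref{eqn:chi},
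$S$ specializes to $T$.

{\bf Step 4: one of the forms \eqref{eqn:forms} is not exact.} Suppose that
all are exact. Summing their potentials, we obtain an integer $b'\ge0$ and
polynomials $R_v(m)$ such that
\[
\varPsi_v-R_v\,T_{e+v-b'\1}\equiv\varPsi_0-R_0\,T_{e-b'\1}=:F\,T_e
\qquad(v\in\Lambda).
\]
The component of $F$ of degree $j_0\ge-K$ has a pole at a critical direction.
So $F$ has a leading term $F_*$ of degree at least $-K$. The left-hand side
divided by $T_{e+v-b'\1}$ lies in $\cR$, and its leading term is
$F_*\prod_i\ell_i^{\,b'-v_i}$. Take $v=j\ell(u)$, where $u\in\Z^2$ is such
that $\psi_u$ is nonconstant. For large $j$ this leading term has a pole at a
zero of $\psi_u$, which is not a critical direction. This is a contradiction.
\qed

\noindent{\it Proof of Theorem $\ref{thm:main}$}.
Say that a rational subspace $W\subset\R^N$ {\sl covers} a term if that term
is equivalent to a specialization of a WZ term $\chi^y\prod_i\vG(y_i+a_i)$ on
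$W\otimes\C$. Enumerate the rational subspaces of all the spaces $\R^N$.

Suppose that no finite number of them cover all nondegenerate WZ terms of
order at most $r$. Choose such a term $T^{(n)}$ that is not covered by the
first $n$ subspaces. By Theorem \ref{thm:landau} we may pass to a subsequence
whose short forms all have the same number of factors. Take a rational
subspace $W$ of least dimension containing infinitely many of their planes,
and keep only those terms. By Proposition \ref{prop:ext}, $W$ covers
infinitely many $T^{(n)}$, a contradiction. So finitely many subspaces
suffice. By Proposition \ref{prop:sigma}, the WZ terms on each of them form
finitely many seeds, up to integer shifts of $a$.

For the converse, let $c$ be a non-exact WZ form on $S$, and let $S(Jm)$ be
nondegenerate. For $\xi$ in a complement of the plane $J\C^2$, the form $c$
restricts to a WZ pair on $S(Jm+\xi)$. Suppose that these pairs have
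potentials of a fixed degree, with a fixed $e$, for a Zariski dense set of
$\xi$. The linear equations for the potential are then solvable over
$\C(\xi)$. So some $F\in\C(y)S$ satisfies $c_v=(\sigma_v-1)F$ for all
$v\in J\Z^2$.

For any $v\in\Z^d$ the element $c_v-(\sigma_v-1)F$ is then invariant under
$J\Z^2$. It must vanish, since otherwise its leading term on a generic
translate of the plane would give $\psi_u\equiv1$ for all $u\in\Z^2$. This
contradicts the non-exactness of $c$. Hence $S(Jm+\xi)$ is a WZ term outside a
countable union of proper subvarieties. As $\Sigma_z$ is closed, it is a WZ
term for $\xi=0$ as well. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Series of Closed Form} \label{sec:series}

\subsection{From Closed Forms to WZ Pairs}

\begin{proposition} \label{prop:cf}
If \eqref{eqn:f} is non-resonant and of closed form, then $u/f$ is equivalent
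to a nondegenerate WZ term whose forms are the $k+\alpha_iw$, the
$-k-\beta_jw$, and copies of $\pm w$.
\end{proposition}
\pf Up to a periodic factor, $u/f$ is an expression $T$ as in \eqref{eqn:T}
with these forms, except that so far we only know $\sum\ell_i=\mu w$ for some
$\mu\in\Z$. Let $\sigma_w$ and $\sigma_k$ be the unit shifts, and put
\[
M':=\C(w)\otimes_{\C[w]}M,\qquad\cM:=M'/(\sigma_k-1)M'.
\]
Restore the periodic factor, so that the lower gamma factors stand in the
denominator. Then every element of $M'$ vanishes at all large negative
integers $k$, and its sum over $k\in\Z$ converges. Summation maps $\cM$ to the
meromorphic functions of $w$. It is $\C(w)$-linear and commutes with
$\sigma_w$, and its image contains $1$. So the trivial difference module
$\C(w)$ is a subquotient of $\cM$.

We claim that $\cM$ is semisimple. A power of $\vG(\pm w)$ only twists $\cM$
by a module of rank one, so for this claim we may assume $\mu=0$. Regard $M$
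as a $\cD$-module on the torus with coordinates $\sigma_w$, $\sigma_k$. By the
proof of Lemma \ref{lem:top} it is a direct image of $E$, hence regular
holonomic. Let $M_0$ be a simple submodule.

The module $M'$ is simple over $\C(w)[k]\langle\sigma_k^{\pm1}\rangle$.
Indeed, a submodule containing $g(k)T_e\ne0$ contains $g(k+j)g_+(k)T_e$ and
$g(k-j)g_-(k)T_e$ for all $j>0$. Here $g_+$ is a product of factors
$k+\alpha_iw+\text{const}$, and $g_-$ is a product of factors
$k+\beta_iw+\text{const}$. By non-resonance the three polynomials are coprime
for large $j$, so the submodule contains $T_e$. This applies to every
sufficiently negative $e$.

It follows that $M'=\C(w)\otimes M_0$ and that $M'$ is generated by $T$. As a
$\cD$-module in the variable $\sigma_k$ over $\C(w)$, it is thus given by a
hypergeometric equation, whose only singular point in the torus is
$\sigma_k=x\ne1$.

Let $\Psi$ be the module of nearby cycles of $M_0$ along $\sigma_k=1$. The
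Kashiwara--Malgrange filtration consists of $\C[w]$-modules, and by its
uniqueness it localizes to the $(\sigma_k-1)$-adic filtration of $M'$. Hence
$\C(w)\otimes\Psi=\cM$, with trivial monodromy, and so
$\cM=\C(w)\otimes\mathrm{gr}\,\Psi$ for the monodromy filtration. We now use
the theorem of Sabbah and Mochizuki \cite{Sabbah,Mochizuki}, conjectured by
Kashiwara: for a semisimple regular holonomic module, the graded module of the
nearby cycles with respect to the monodromy filtration is semisimple. Since
localization preserves semisimplicity, the claim follows.

Consequently $\C(w)$ is a submodule of $\cM$. This means that there are
$F,G\in M'$ with
\[
(\sigma_w-1)F=(\sigma_k-1)G,\qquad F\notin(\sigma_k-1)M'.
\]
Inserting pairs $\vG(w+b)\vG(1-w-b)$ into $T$ enlarges $M$ inside $M'$. So we
may assume that $F,G\in M$, and then they form a non-exact WZ pair.

Suppose that $\mu\ne0$. For each direction $P$ other than $w=0$ there is a
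vector $v$ such that $\sigma_vT_e/T_e$ lies in $\cO_P$ and has negative
degree; if $P$ is singular, take $v$ on $P$ with the appropriate sign. On the
direction $w=0$ the quotient $\sigma_kT_e/T_e$ has leading value $x\ne1$. In
every case the conclusion of \eqref{eqn:inv} holds. The proof of Lemma
\ref{lem:pot} then gives a potential in $\bigcap_P\cO_PT_e=\C[m]T_e$, contrary
to non-exactness. So $\mu=0$.

Finally, the direction $w=0$ satisfies condition (b) of Definition
\ref{def:order} because $x\ne1$. The other singular directions satisfy
condition (a) by non-resonance. \qed

\subsection{Order and Number of Slopes}

\begin{lemma} \label{lem:slopes}
The order of a nondegenerate term is bounded in terms of the number $n$ of its
singular directions.
\end{lemma}
\pf We may assume $r\ge1$. Choose real coordinates in which no singular or
critical direction lies at $t=\infty$, and let $t_1,\dots,t_n\in\R$ be the
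singular directions. The conditions $|\psi_v(t)|=1$ take the form
\begin{equation} \label{eqn:amoeba}
\sum_j\mu_j\log|t-t_j|=c_1,\qquad\sum_j\mu_jt_j\log|t-t_j|=c_2,
\end{equation}
with real $\mu_j$, not all zero, whose sum is zero. Put
$\omega:=\sum_j\mu_j\,dt/(t-t_j)$. At a critical direction $\omega$ vanishes
to order $\kappa-1$, so $\kappa\le n$.

Along a smooth arc of solutions of \eqref{eqn:amoeba}, both $\omega$ and
$t\omega$ would be purely imaginary. Then $t$ would be real, so $\omega$ would
be real too and would vanish on the arc, which is impossible. The solution
sets thus contain no arc. They form a family definable in the real exponential
field, which is o-minimal \cite{Wilkie}. Hence they are finite, with
cardinality bounded in terms of $n$. \qed

\noindent{\it Proof of Theorem $\ref{thm:series}$}.
The term given by Proposition \ref{prop:cf} has at most $D+1$ singular
directions, so $r\le r(D)$ by Lemma \ref{lem:slopes}. Also $r\le p$, since
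$\psi_{(0,1)}$ has degree $p$. By non-resonance each slope contributes to $H$
a sum of sawtooth functions with nonzero total mass. As in the proof of
Theorem \ref{thm:arith}, its mean square is at least $\frac1{12}$.
Orthogonality and \eqref{eqn:two} give $D/12<r^2$. The last assertion follows
from Theorem \ref{thm:main}. \qed

As an illustration take $f(w)={}_2F_1(w,w+\frac12;4w;\frac89)$, for which
\cite{Iw1} records
\[
\frac{f(w+1)}{f(w)}=\frac43\cdot
\frac{(w+\frac14)(w+\frac34)}{(w+\frac13)(w+\frac23)} .
\]
Here $u/f$ is equivalent to
\[
\Big(\frac{16}9\Big)^w\Big(\frac29\Big)^k\,
\frac{\vG(2k+2w)\,\vG(3w)}{\vG(k+1)\,\vG(k+4w)\,\vG(w)} .
\]
Both roots of $k^2+20kw-8w^2=0$ are critical directions, so the order is $2$.

\subsection{A Problem on the Order}

By Lemma \ref{lem:slopes} the nondegenerate specializations of one seed have
bounded order. Theorem \ref{thm:main} therefore reduces the existence of a
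single finite list of seeds to a question about one integer.

\begin{problem} \label{prob:order}
Is the order of a nondegenerate WZ term bounded by an absolute constant?
\end{problem}

We do not know the answer. If it is affirmative, then finitely many seeds
account for every non-resonant series \eqref{eqn:f} of closed form, with no
restriction on the number of slopes.

\end{document}
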